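\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\A{{\mathbf A}}
\def\PP{{\mathbf P}}
\def\Gm{{\mathbf G}}
\def\OO{{\mathcal O}}
\def\I{{\mathcal I}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}}
\def\Sw{\mathrm{Sw}}
\def\GL{\mathrm{GL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[A Galois criterion in every degree]
{A Galois criterion for semistable reduction in every cohomological degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grothendieck showed that an abelian variety has semistable reduction
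exactly when inertia acts unipotently on its first cohomology group.
We prove a criterion of this kind for all cohomology groups of smooth
projective varieties. Inertia acts unipotently on $H^i(X)$ if and only if
$H^i(X)$ is the image, under an algebraic correspondence, of a cohomology
group of a variety with strictly semistable reduction over the same field.
This holds at all places of function fields of curves over perfect fields,
in every characteristic. It also holds over all discretely valued fields
whose residue characteristic is zero or is large in terms of the dimension
and degree of $X$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field carrying a discrete valuation $v$, with inertia group
$\I_v$, and let $X$ be a smooth projective variety over $F$. Choose a prime
$\ell$ other than the residue characteristic. The elements of $\I_v$ that
act unipotently on the $\ell$-adic cohomology group $H^i(X)$ form an open
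normal subgroup $\I^i_{v,X}$. When $X$ is an abelian variety and $i=1$,
Grothendieck's Galois criterion (Expos\'e IX of \cite{SGA7}) says that this
subgroup detects the extensions of $F$ over which $X$ becomes semistable.
Silverberg and Zarhin \cite{SZ} studied the subgroup and bounded its index,
and it is the Galois criterion that turns their bounds into geometric
statements. Our purpose is to give $\I^i_{v,X}$ a geometric meaning for
arbitrary $X$ and $i$.

The criterion cannot be carried over word for word. Over a strictly
henselian field, a curve of genus one without rational points has no
semistable model, even if its Jacobian has good reduction. In that example
one repairs the statement by passing from the curve to its Jacobian. We show
that a repair is available in general. Assume either that $v$ is a place of
the function field of a curve over a perfect field, or that the residue
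characteristic is zero or exceeds a constant depending only on the dimension
and degree of $X$. The main result, Theorem \ref{main}, states that
{\em $\I_v$ acts unipotently on $H^i(X)$ if and only if there is a smooth
projective $Z$ over $F$, with strictly semistable reduction at $v$, and an
algebraic cycle on $Z\times X$ that induces a surjection}
$$H^{i+2j}(Z)(j)\twoheadrightarrow H^i(X).$$
Both $Z$ and the cycle are defined over $F$ itself, and finitely many
valuations can be treated at once. No conjecture on algebraic cycles is
assumed. Small residue characteristics remain open for fields other than
function fields of curves; see Remark \ref{limits}.

Galois criteria of the classical kind are known for special classes of
varieties, such as curves of genus at least two \cite{DM} and, for good
reduction under a semistability hypothesis, K3 surfaces \cite{LM}. For
general $X$, the theorems of Kempf, Knudsen, Mumford and Saint-Donat
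\cite{KKMS} and of de Jong \cite{dJ} supply a semistable variety only over a
ramified extension, which is not determined by the cohomology of $X$. The
refinements of Gabber \cite{IT} and Temkin \cite{Temkin} restrict the primes
dividing the degree of the extension, and allow multiple components in the
special fiber. We know of no earlier published result that removes the
extension for general $X$.

In \S\ref{conv} we show that an irreducible nonconstant local system on the
line, with unipotent monodromy at $0$ and $\infty$, is a quotient of a
convolution power of its dual after a substitution $t\mapsto a/t$. The
substitution exchanges $0$ and $\infty$. In \S\ref{pencils} we apply this to
a morphism $f:\cX\to\PP^1$ that is smooth over $0$ and degenerates over
$\infty$. The part of the cohomology of $f^{-1}(t)$ coming from such a local
system reappears in the varieties
$$f(x_1)\cdots f(x_m)=a/t,$$
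and these degenerate semistably as $t\to\infty$, whatever the
multiplicities in $f^{-1}(\infty)$. In \S\ref{exist} we place $H^i(X)$ in a
suitable pencil, and in \S\ref{crit} we deduce the criterion. In
\S\ref{applic} we obtain analogues for $H^i(X)$ of Theorem 4.2(iii) and
Corollary 6.3 of \cite{SZ}, and of Raynaud's criterion.

The argument of \S\ref{conv} is modeled on the Tannakian theory of
convolution of Gabber and Loeser \cite{GL} and Katz \cite{Katz}, although we
do not need that theory. The use of weak toroidalization to get statements
uniform in the residue characteristic is an idea of Denef \cite{Denef}.

\section{Notation and preliminaries}
\label{prelim}

We fix a field $F$ with algebraic closure $\bar F$, and a nonempty finite
set $S$ of discrete valuations of $F$. The intersection $\OO$ of their
valuation rings is a principal ideal domain with one maximal ideal for each
$v\in S$. A {\em uniformizer} is an element of valuation $1$ at every
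$v\in S$. The prime $\ell$ is invertible in $\OO$.

If $Y$ is a smooth projective $F$-scheme, possibly disconnected, write
$H^i(Y)$ for $H^i(Y_{\bar F},\Q_\ell)$. We usually suppress Tate twists, on
which the groups $\I_v$ act trivially. A {\em correspondence} from $Z$ to $Y$
is an algebraic cycle $\Gamma$ on $Z\times_FY$ with rational coefficients.
It induces a map $\Gamma_*:H^*(Z)\to H^*(Y)$ that commutes with each $\I_v$.

\begin{defn}
A smooth projective $F$-scheme $Z$ has {\em strictly semistable reduction at
$S$} if it has a projective model over $\OO$ that is Zariski locally smooth
over rings $\OO[z_1,\dots,z_r]/(z_1\cdots z_r-\pi)$, with $\pi$ a
uniformizer. A subspace of $H^*(Y)$ is {\em of semistable origin at $S$} if
it is contained in $\Gamma_*H^*(Z)$ for such a $Z$ and some correspondence
$\Gamma$ from $Z$ to $Y$.
\end{defn}

\begin{lem}
\label{formal}
\begin{enumerate}
\item[(i)] Being of semistable origin is preserved by finite sums and by
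images under correspondences.
\item[(ii)] Let $\OO'$ be a connected finite \'etale $\OO$-algebra. A
subspace that is of semistable origin over $\OO'$ is so over $\OO$.
\item[(iii)] If $H^i(Y)$ is of semistable origin, then $Z$ and $\Gamma$ can
be chosen of pure dimension, so that $\Gamma$ induces a Galois equivariant
surjection $H^{i+2j}(Z)(j)\to H^i(Y)$ for some $j$. Here $Y$ is assumed to
have pure dimension.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), take disjoint unions and compose correspondences. For (ii), let
$F'$ be the fraction field of $\OO'$. A strictly semistable $\OO'$-scheme is
strictly semistable over $\OO$, and $Z\times_{F'}Y_{F'}=Z\times_FY$. For
(iii), repeat the components of $Z$ so that each component $Z_\nu$ carries a
cycle $\Gamma_\nu$ of pure codimension. Then replace $Z_\nu$ by
$Z_\nu\times\PP^{r_\nu}$, and $\Gamma_\nu$ by its product with a linear
subspace, so as to make all dimensions and all codimensions equal.
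\end{proof}

To {\em enlarge} $\OO$ means to replace it by some $\OO'$ as in (ii). In
this way we can split any finite \'etale $\OO$-scheme. We can also make all
residue fields as large as we like, by adjoining a root of a monic
polynomial with suitable reductions. Consequently, given a free $\OO$-module
of finite rank and a dense open subset of each of its geometric closed
fibers, after enlarging $\OO$ there is an element that reduces into all
these subsets. We call this a {\em general} choice.

\begin{thm}
\label{unip}
If $Z$ has strictly semistable reduction at $S$, then $\I_v$ acts
unipotently on $H^*(Z)$ for all $v\in S$.
\end{thm}

\begin{proof}
See \cite{RZ}, or \S 1 of \cite{Saito}.
\end{proof}

\begin{thm}[Decomposition Theorem]
\label{decomp}
Let $Y$ be smooth and projective over an algebraically closed field, let
$g:Y\to\PP^1$ be a morphism, and let $j:U\to\PP^1$ be a dense open subset on
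which all the sheaves $R^n=R^ng_*\Q_\ell|_U$ are lisse. Then each $R^n$ is
semisimple, and $Rg_*\Q_\ell$ is the direct sum of the $(j_*R^n)[-n]$ and a
complex with finite support. In particular, $H^n(Y)\to H^0(U,R^n)$ is
surjective.
\end{thm}

\begin{proof}
See 5.3.8, 5.4.5 and 6.2.5 of \cite{BBD}, and the specialization argument
in \S 6.1 there.
\end{proof}

A {\em pair} $(Y,E)$ over a ring is a smooth projective scheme $Y$ with a
relative normal crossings divisor $E$, written as a union of smooth
divisors. We call these the {\em components} of the {\em boundary} $E$, and
allow them to be disconnected. A morphism of pairs $\psi:(Y,E)\to(M,D)$ is a
morphism with $\psi^{-1}(D)\subseteq E$. It is {\em log smooth} if
$\psi^*\Omega^1_M(\log D)\to\Omega^1_Y(\log E)$ is locally split injective.
In that case, over $M-D$ the morphism $\psi$ is smooth and $Y-E$ is dense in
every fiber. Products and composites of log smooth morphisms are log smooth.
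So is the blow-up of the intersection of two boundary components; the new
components are the strict transforms and the exceptional divisor.

\begin{prop}
\label{logbc}
Let $(Y,E)\to(M,D)$ be a log smooth morphism of pairs over $\OO$, and let
$(M',D')\to(M,D)$ be any morphism of pairs. Then there are a log smooth
morphism of pairs $(Y',E')\to(M',D')$ and an $M'$-morphism
$Y'\to Y\times_MM'$ that identifies $Y'-E'$ with $(Y-E)\times_M(M'-D')$.
\end{prop}

\begin{proof}
The fiber product of fine saturated Zariski log schemes is finite over
$Y\times_MM'$ and log smooth over $(M',D')$. It is therefore log smooth over
$\OO$ with the trivial log structure, and so log regular. Resolve it by a
log blow-up (see (8.2) and (10.4) of \cite{Kato}, and \S 5 of
\cite{Niziol}). The result is projective and log smooth over $\OO$ and has
free characteristic monoids, so it is a pair.
\end{proof}

\begin{thm}
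\label{alter}
Let $Y\to M$ be a surjective morphism of integral projective schemes over a
perfect field $k$, and let $Y_0\subsetneq Y$ be closed. Suppose $M$ is a
curve (resp., $k$ has characteristic zero). Then there is a log smooth
morphism of pairs $(Y',E')\to(M',D')$ over $k$, with compatible alterations
(resp., birational morphisms) $Y'\to Y$ and $M'\to M$, such that $E'$
contains the inverse image of $Y_0$.
\end{thm}

\begin{proof}
For curves, see Theorem 3.5 of \cite{IT} or Theorem 1.2.9 of \cite{Temkin}.
For characteristic zero, see Theorem 1.1 of \cite{ADK}.
\end{proof}

\section{Convolution}
\label{conv}

In this section $\Gm$ is the multiplicative group over an algebraically
closed field $K$ of characteristic not $\ell$, and sheaves are constructible
$\Q_\ell$-sheaves. Let $\mu_m:\Gm^m\to\Gm$ be multiplication, and let
$\iota_a(t)=a/t$ for $a\in K^\times$. For finite sets
$B,B'\subset K^\times$, write $BB'$ for the set of products $bb'$, and $B^m$
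for the set of products of $m$ elements of $B$, repetitions allowed.

\begin{defn}
A sheaf on $\Gm$ is {\em of type $B$} if it is lisse outside $B$ and the
inertia groups at $0$ and $\infty$ act unipotently on its generic stalk. It
is {\em clean} if its groups $H^0_c$ and $H^2_c$ vanish.
\end{defn}

The vanishing of $H^0_c$ means that every stalk injects into the generic
stalk. The vanishing of $H^2_c$ means that the generic stalk has no nonzero
trivial quotient. Let $\cG$ be clean of type $B$, with generic stalk $G$.
Since $G$ is tame at $0$ and $\infty$, the Grothendieck--Ogg--Shafarevich
formula gives
\begin{equation}
\label{gos}
\dim H^1_c(\Gm,\cG)=\sum_{b\in B}\bigl(\dim G-\dim\cG_b+\Sw_bG\bigr).
\end{equation}
For a lisse sheaf $\cV$ on $\Gm-B$ with generic stalk $V$, put
$$h(\cV)=\sum_{b\in B}
\bigl(\dim V^\vee-\dim(V^\vee)^{\I_b}+\Sw_bV^\vee\bigr).$$

\begin{lem}
\label{type}
If $\cG$ is of type $B$ and $\cG'$ is of type $B'$, then every
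$R^n\mu_{2!}(\cG\boxtimes\cG')$ is of type $BB'$.
\end{lem}

\begin{proof}
Let $P\subset\PP^1\times\PP^1\times\A^1$ be the closure of the surface
$yz=t$. It is proper over the $t$-line, and smooth over it except for a node
at $(0,0,0)$. The complement of $\Gm^2$ in $P$ consists of the fiber $t=0$
and the two sections $(y,z)=(0,\infty)$ and $(\infty,0)$. Let $\cH$ be the
extension by zero of $\cG\boxtimes\cG'$ to $P$.

Let $q$ be a closed point of $P$ with $t(q)\notin BB'$, and work on the
strict henselization of $P$ at $q$. If $y(q)\notin B$, then over $\Gm^2$ the
sheaf $y^*\cG$ is a successive extension of constant sheaves. The same holds
for $z^*\cG'$ if $z(q)\notin B'$. We cannot have both $y(q)\in B$ and
$z(q)\in B'$, so up to symmetry there are two cases.

If $y(q)\in B$, then $y$ and $t$ are coordinates near $q$, and over
$t\ne0$ the sheaf $\cH$ is a successive extension of copies of $y^*\cG$.
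The sheaf $y^*\cG$ is locally acyclic over the $t$-line, by 2.16 of
\cite{Finitude}. If $y(q)\notin B$ and $z(q)\notin B'$, then $\cH$ is a
successive extension of copies of the constant sheaf on $\Gm^2$, extended by
zero. In both cases the vanishing cycles at $q$ are zero when $t(q)\ne0$,
and inertia acts unipotently on the stalks of the nearby cycles when
$t(q)=0$.

By proper base change, $R^n\mu_{2!}(\cG\boxtimes\cG')$ is lisse outside
$BB'$ and has unipotent monodromy at $0$. Inverting $y$, $z$ and $t$ gives
the same at $\infty$.
\end{proof}

\begin{lem}
\label{two}
If $\cG$ is a nonzero clean sheaf of type $B$, then
$\dim H^1_c(\Gm,\cG)\ge2$.
\end{lem}

\begin{proof}
The generic stalk $G$ is nonzero. Let $Q$ be an irreducible quotient of it.
Then $Q$ is not trivial. Let $\mathcal Q$ be the direct image on $\PP^1$ of
the corresponding lisse sheaf on $\Gm-B$. Its restriction to $\Gm$ is clean
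of type $B$. As $H^0(\PP^1,\mathcal Q)=0$, the space
$Q^{\I_0}\oplus Q^{\I_\infty}$ injects into $H^1_c(\Gm,\mathcal Q)$, and
both summands are nonzero by unipotence. For $b\in B$, the space $G/\cG_b$
surjects onto $Q/Q^{\I_b}$, and $\Sw_bG\ge\Sw_bQ$. By \eqref{gos},
$\dim H^1_c(\Gm,\cG)\ge\dim H^1_c(\Gm,\mathcal Q)\ge2$.
\end{proof}

The next result is a form, for convolution, of the identity
$E^\vee\cong\bigwedge^{h-1}E\otimes(\det E)^{-1}$ for a vector space $E$ of
dimension $h$.

\begin{prop}
\label{invert}
Let $\cV$ be an irreducible nonconstant lisse sheaf on $\Gm-B$ with
unipotent monodromy at $0$ and $\infty$, and let $\cF$ be the direct image
of $\cV^\vee$ on $\Gm$. Then $\cV$ is ramified at some point of $B$.
Moreover, there are an integer $m$ with $1\le m<h(\cV)$ and an element
$a\in B^{m+1}$ such that, on a dense open set, $\cV$ is a quotient of
$$\iota_a^*R^{m-1}\mu_{m!}(\cF^{\boxtimes m}).$$
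\end{prop}

\begin{proof}
The sheaf $\cF$ is clean of type $B$. By \eqref{gos}, the space
$H=H^1_c(\Gm,\cF)$ has dimension $h=h(\cV)$. By Lemma \ref{two}, $h\ge2$,
which proves the first assertion.

Put $\cF_m=R\mu_{m!}(\cF^{\boxtimes m})[m-1]$. By the K\"unneth formula,
$$R\Gamma_c(\Gm,\cF_m)=H^{\otimes m}[-1]\quad\text{and}\quad
\cF_{m+1}=R\mu_{2!}(\cF_m\boxtimes\cF)[1].$$
Hence, if $\cF_1,\dots,\cF_m$ are all sheaves (that is, concentrated in
degree $0$), then $\cF_m$ is clean, and it is of type $B^m$ by Lemma
\ref{type}.

Suppose this holds for $m=h$. The symmetric group $\mathfrak S_h$ acts on
$\cF_h$ by permuting the factors of $\Gm^h$. Since $H$ lies in odd degree,
the induced action on $H^1_c(\Gm,\cF_h)=H^{\otimes h}$ is the permutation
action twisted by the sign character. The invariants in $\cF_h$ are a direct
summand, so they form a clean sheaf of type $B^h$. Its $H^1_c$ is
$\bigwedge^hH$, which has dimension $1$. This contradicts Lemma \ref{two}.

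There is therefore an $m$ with $1\le m<h$ such that $\cF_1,\dots,\cF_m$ are
sheaves and $\cF_{m+1}$ is not. The stalk of $\cF_{m+1}$ at $a\in K^\times$
is $R\Gamma_c(\Gm,\iota_a^*\cF_m\otimes\cF)[1]$. The stalks of
$\iota_a^*\cF_m\otimes\cF$ inject into its generic stalk, so its $H^0_c$
vanishes. Thus its $H^2_c$ is nonzero for some $a$. For this $a$ there is a
nonzero map $\iota_a^*\cF_m\to\cV$ on a dense open set, and the map is
surjective because $\cV$ is irreducible. Finally, if $\cV$ is ramified at
$b\in B$, then $\cF_m$ is ramified at $a/b$, so $a/b\in B^m$.
\end{proof}

\section{Semistable varieties from pencils}
\label{pencils}

\begin{defn}
A {\em pencil} over $\OO$ is a morphism $f:\cX\to\PP^1_\OO$, together with a
finite set $B\subset\OO^\times$, such that
$(\cX,f^{-1}(\infty)_{\mathrm{red}})$ is a pair over $\OO$ and $f$ is smooth
over $\A^1_\OO-B$.
\end{defn}

Fix a pencil, and let $\cX^\circ$ be the complement of the fibers over $0$
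and $\infty$. For $m\ge1$, let $f_1,\dots,f_m$ be the composites of $f$ with
the projections of $\cX^m$, and let $g=f_1\cdots f_m$. The divisor of $g$ is
$E_0-E_\infty$, where $E_0=\sum f_j^*(0)$ and $E_\infty=\sum f_j^*(\infty)$.
Since $f$ is smooth over $0$, the support of $E_0+E_\infty$ is the boundary
of a pair, and $E_0$ is reduced.

\begin{lem}
\label{blowup}
After finitely many blow-ups of intersections of two boundary components of
$\cX^m$, the function $g$ becomes a morphism $g:\cZ_m\to\PP^1_\OO$ with the
following properties.
\begin{enumerate}
\item[(i)] If $\pi$ is a uniformizer, then $g$ is smooth over
$\pi\in\PP^1(F)$, and the fiber there has strictly semistable reduction at
$S$.
\item[(ii)] Over $\bar F$, let $\partial=g^{-1}(\Gm)-(\cX^\circ)^m$. Then
the sheaves $R^n(g|_\partial)_*\Q_\ell$ are lisse on $\Gm$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A$ be a component of the divisor of zeros. Suppose it meets a component
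$A'$ of the polar divisor, of multiplicity $e\ge1$, and blow up $A\cap A'$.
The order of $g$ along the exceptional divisor is $1-e\le0$, so the divisor
of zeros acquires no new component. The strict transform of $A$ is
isomorphic to $A$, and the restriction of the polar divisor to it has
decreased by $A\cap A'$. After finitely many steps, $A$ is disjoint from the
polar divisor. Treat the $m$ components of $E_0$ in turn. Then $g$ is a
morphism, and $g^*(0)$ is a reduced union of boundary components.

Near any point of $g^{-1}(0)$ we can now write $g=z_1\cdots z_r$, where
$(z_1,\dots,z_r)$ is a smooth morphism to $\A^r_\OO$. The $\OO$-scheme
$g=\pi$ is projective and its closed fibers lie in $g^{-1}(0)$, so it is
covered by such neighborhoods. This proves (i).

For (ii), work over $\bar F$. The set $\partial$ lies above
$E_0\cap E_\infty$. Near a closed point of $E_0\cap E_\infty$, choose
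\'etale coordinates in which the boundary is a union of coordinate
hyperplanes and $z_1=0$ is a component of $E_0$. After multiplying $z_1$ by
a unit, $g$ is a Laurent monomial in which $z_1$ has exponent $1$. Above
this neighborhood, our blow-ups are pulled back from toric blow-ups of
affine space. So $\partial$ is there \'etale over the part $\partial'$ of a
union of toric divisors on which the monomial is invertible. The action of
$\Gm$ that scales $z_1$ identifies $\partial'\to\Gm$ with the projection of
a product. Thus $g|_\partial$ is locally acyclic. It is also proper over
$\Gm$, which gives (ii).
\end{proof}

For $a\in\OO^\times$, let $U$ be the largest open subset of
$\PP^1_F-\{0,\infty\}$ over which both $f$ and
$a/g:\cZ_{m,F}\to\PP^1_F$ are smooth. Let
$$T_{m,a}\subset\cX_F\times_F\cZ_{m,F}$$
be the fiber product of these two morphisms over $U$. It is smooth and
projective over $U$. We say that $T_{m,a}$ has a {\em good alteration} if
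there is a smooth projective $\OO$-scheme $\cW$ such that $\cW_F$ is an
alteration of the closure of $T_{m,a}$. For a reducible scheme, this means a
disjoint union of alterations of its components.

\begin{lem}
\label{corr}
Let $W$ be a smooth projective alteration of the closure of $T=T_{m,a}$, and
let $x\in U(F)$. Let $\xi:R^*(a/g)_*\Q_\ell\to R^*f_*\Q_\ell$ be a map of
sheaves on $U_{\bar F}$. Then there is a correspondence from
$W\times g^{-1}(a/x)$ to $f^{-1}(x)$ whose image on cohomology contains the
image of $\xi_x$.
\end{lem}

\begin{proof}
Regard $W$ as a scheme over $\PP^1_F$ by means of $f$, and let
$\rho:W_U\to T$ be the given alteration. Its graph is a cycle on
$W\times T$. Let $\Gamma$ represent the pullback of this cycle class to
$W\times T_x$. As a correspondence from $W$ to $T_x$, it sends $w\in H^*(W)$
to the restriction to $T_x$ of $\rho_*(w|_{W_U})$.

By the K\"unneth formula and Poincar\'e duality, $\xi$ is a global section
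of the cohomology sheaf of $T$ over $U_{\bar F}$. Let $\bar\eta$ be a
geometric generic point of $U_{\bar F}$, and let $\delta$ be the degree of
$\rho$, a locally constant function on $T$. The class
$\rho^*(\delta^{-1}\xi_{\bar\eta})$ on $W_{\bar\eta}$ is invariant under
monodromy. By Theorem \ref{decomp} it is the restriction of some
$w\in H^*(W)$. The map $\rho_*$ comes from a trace morphism
$R\rho_*\Q_\ell\to\Q_\ell$ on $T$, so it commutes with restriction to
fibers. Hence $\rho_*(w|_{W_U})$ restricts to $\xi_{\bar\eta}$ on
$T_{\bar\eta}$, and therefore to $\xi_x$ on $T_x$.

Now $T_x=f^{-1}(x)\times g^{-1}(a/x)$. View $\Gamma$ as a correspondence
from $W\times g^{-1}(a/x)$ to $f^{-1}(x)$. It sends $w\otimes u$ to
$\xi_x(u)$, up to signs depending on degrees. Treating the homogeneous parts
of $\xi$ separately gives the result.
\end{proof}

\begin{defn}
\label{datum}
A {\em unipotent datum} consists of a pencil $(f,B)$ over $\OO$, a lisse
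subsheaf $\cV$ of $R^if_*\Q_\ell$ on $\A^1_{\bar F}-B$, and an element
$x\in F$, such that:
\begin{enumerate}
\item[(a)] $\cV$ has unipotent monodromy at $\infty$,
\item[(b)] $1/x$ is a uniformizer,
\item[(c)] $T_{m,a}$ has a good alteration whenever $1\le m<h(\cV)$ and
$a\in B^{m+1}$.
\end{enumerate}
\end{defn}

\begin{thm}
\label{construct}
For every unipotent datum, the subspace $\cV_x$ of $H^i(f^{-1}(x))$ is of
semistable origin at $S$.
\end{thm}

\begin{proof}
By Theorem \ref{decomp} and Lemma \ref{formal}(i), we may assume that $\cV$
is irreducible; passing to a direct summand does not increase $h(\cV)$. If
$\cV$ is constant, then Theorem \ref{decomp} shows that $\cV_x$ lies in the
image of $H^i(\cX_F)$, and $\cX$ is smooth over $\OO$. So assume that $\cV$
is not constant. It is unramified at $0$, so Proposition \ref{invert}
applies. Let $\cF$, $m$ and $a$ be as in that proposition. Note that
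$a\in\OO^\times$.

By Poincar\'e duality and Theorem \ref{decomp}, a shift of $\cF$ is a direct
summand of $Rf_*\Q_\ell|_{\Gm}$. Let $g^\circ:(\cX^\circ)^m\to\Gm$ be the
restriction of $g$. By the K\"unneth formula, a shift of
$R\mu_{m!}(\cF^{\boxtimes m})$ is a direct summand of $Rg^\circ_!\Q_\ell$.
So $\iota_a^*\cV$ is generically a quotient of some $R^ng^\circ_!\Q_\ell$.
Consider the exact sequence
$$R^{n-1}(g|_\partial)_*\Q_\ell\to R^ng^\circ_!\Q_\ell\to R^ng_*\Q_\ell$$
on $\Gm$. The first term is lisse by Lemma \ref{blowup}(ii), while
$\iota_a^*\cV$ is irreducible and is ramified at a point of $\Gm$. Therefore
$\iota_a^*\cV$ is generically a subquotient of $R^ng_*\Q_\ell$. By
semisimplicity it is a quotient.

We obtain, on a dense open set, a map
$\xi:R^n(a/g)_*\Q_\ell\to R^if_*\Q_\ell$ with image $\cV$. It extends to
$U_{\bar F}$, where both sheaves are lisse. Since $a/x$ is a uniformizer,
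Lemma \ref{blowup}(i) shows that $x\in U(F)$ and that $g^{-1}(a/x)$ has
strictly semistable reduction. If $\cW$ is a good alteration of $T_{m,a}$,
then $\cW_F\times g^{-1}(a/x)$ also has strictly semistable reduction. Now
apply Lemma \ref{corr}.
\end{proof}

\section{Existence of pencils}
\label{exist}

From now on $X$ is a geometrically connected smooth projective variety over
$F$. We say that a unipotent datum {\em covers} $H^i(X)$ if some
correspondence from $f^{-1}(x)$ to $X$ maps $\cV_x$ onto $H^i(X)$.

\begin{prop}
\label{ffield}
Let $F$ be the function field of a smooth projective curve $C$ over a
perfect field $k$, and let $S$ consist of closed points of $C$. Suppose
$\I_v$ acts unipotently on $H^i(X)$ for all $v\in S$. Then, after enlarging
$\OO$, some unipotent datum covers $H^i(X)$.
\end{prop}

\begin{proof}
Apply Theorem \ref{alter} to a projective model of $X$ over $C$, with $Y_0$
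the union of the fibers over $S$. We obtain a log smooth morphism $Y'\to C'$
with $C'$ finite over $C$. Factor $C'\to C$ as a relative Frobenius morphism
$C'\to C'^{(q)}$ followed by a separable morphism, where $q=1$ if $C'\to C$
is separable. Let $Y=Y'^{(q)}$. It is smooth over $k$, the composite
$\psi:Y\to C'^{(q)}\to C$ is generically smooth, and the fibers of $\psi$
over $S$ are supported on the boundary of a pair.

The generic fiber $Y'_F$ maps to $Y_F$ by a universal homeomorphism and to
$X$ by an alteration. Pullback therefore gives a Galois equivariant map
$H^i(X)\to H^i(Y_F)$. By the projection formula, the image of the cycle
$[Y'_F]$ in $Y_F\times X$, divided by the degree of the alteration, induces
a left inverse. Let $\cL\subseteq R^i\psi_*\Q_\ell$ be the lisse sheaf with
generic stalk $H^i(X)$, on the open set over which $\psi$ is smooth.

By Riemann--Roch there is a function $\phi\in F$ with only simple poles,
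having a pole at each point of $S$, and such that $\psi$ is smooth over its
other poles. Then $\phi:C\to\PP^1$ is \'etale over $\infty$. Put
$f=\phi\circ\psi$. The fiber of $f$ over $\infty$ is supported on the
boundary of a pair, and $\phi_*\cL\subseteq R^if_*\Q_\ell$ has unipotent
monodromy at $\infty$. Let $B$ be the finite set of points of $\A^1(\bar k)$
over which $f$ or $\phi$ is not smooth. After a finite extension of $k$,
which enlarges $\OO$, and after adding a constant to $\phi$, we have
$B\subset k^\times$.

Take $\cX=Y\times_k\OO$, let $\cV$ be the pullback of $\phi_*\cL$ to
$\A^1_{\bar F}-B$, and let $x=\phi\in F$. Conditions (a) and (b) of
Definition \ref{datum} hold. The schemes $\cZ_m$ and $T_{m,a}$ can be
constructed over $k$, so (c) follows from Theorem 4.1 of \cite{dJ} applied
over $k$. Finally, $Y_F$ is open and closed in the fiber of $\cX$ over $x$,
and $\cV_x$ restricts on it to the generic stalk of $\cL$. So the datum
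covers $H^i(X)$.
\end{proof}

For a general field $F$ we shall draw a curve through the point defined by
$X$ in a compactified parameter space.

\begin{lem}
\label{charts}
Given $n$ and $d$, there is an integer $c=c(n,d)\ge2$ with the following
property. Let $X$ have dimension $n$ and degree $d$ in some projective
embedding, and suppose $c!$ is invertible in $\OO$. Then there are a log
smooth morphism of pairs $\psi:(\cY,E)\to(M,D)$ over $\Z[1/(c!\,\ell)]$, a
lisse subsheaf $\cL$ of $R^i\psi_*\Q_\ell$ on $M-D$, a point
$\beta\in(M-D)(F)$, and a birational morphism $\cY_\beta\to X$ under which
$H^i(X)$ pulls back onto $\cL_\beta$.
\end{lem}

\begin{proof}
Such an $X$ spans a linear space of dimension less than $n+d$. These
varieties therefore form a bounded family (\S 2 of \cite{FGA}). That is,
there is a smooth projective morphism with geometrically connected fibers,
over a scheme $H$ of finite type over $\Z$, that has each $X$ as its fiber
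at an $F$-point.

Choose a nonempty integral affine open subset of $(H_\Q)_{\mathrm{red}}$.
Compactify the family over it, apply Theorem \ref{alter} over $\Q$, and
spread out. After inverting finitely many primes we get a log smooth
morphism $\psi:(\cY,E)\to(M,D)$, and a dense open subset $M^\circ$ of $M-D$
that is a subscheme of $H$. We may assume that over $M^\circ$ there is a
morphism from $\cY$ to the given family that is birational on each fiber.
Repeat this with the complement of $M^\circ_\Q$ in $H_\Q$. By noetherian
induction, finitely many of the sets $M^\circ$ cover $H_\Q$. Their union is
constructible, so they cover $H$ after inverting finitely many primes. Let
$c\ge2$ bound all the primes inverted.

Now invert $\ell$. On $M^\circ$, the $i$-th cohomology sheaf of the given
family pulls back injectively to a lisse subsheaf of $R^i\psi_*\Q_\ell$.
Since $M-D$ is normal, this extends to a lisse subsheaf $\cL$ on $M-D$.
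\end{proof}

For the rest of this section we keep the hypotheses and notation of Lemma
\ref{charts}, and we suppose that $\I_v$ acts unipotently on $H^i(X)$ for
all $v\in S$. Since $M$ is projective, $\beta$ extends to a point of
$M(\OO)$.

\begin{lem}
\label{curve}
After enlarging $\OO$, there are a pair $(C,\Delta)$ over $\OO$ whose fibers
are geometrically connected curves, a morphism of pairs
$(C,\Delta)\to(M,D)_\OO$, and a section $\sigma\in C(\OO)$ above $\beta$,
with the following properties. The divisor $\Delta$ is a disjoint union of
sections, and the union $\Delta_\infty$ of those that meet $\sigma$
satisfies:
\begin{enumerate}
\item[(i)] $\sigma^*\Delta_\infty$ is the divisor of a uniformizer;
\item[(ii)] the pullback $\cL_C$ of $\cL$ has unipotent monodromy on
$C_{\bar F}$ at the points of $\Delta_\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N=M_\OO\times\PP^1$, with boundary $(D\times\PP^1)\cup(M\times\{0\})$,
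and let $\sigma=(\beta,\pi)$ for a uniformizer $\pi$. At each $v\in S$, the
intersection multiplicities of $\sigma$ with the boundary components have
greatest common divisor $1$. Blowing up the intersection of two components
with multiplicities $e\le e'$ replaces these numbers by $e$, $0$ and $e'-e$.
This preserves the greatest common divisor, and lowers the sum by $e$. So
after finitely many such blow-ups, at each $v$ the section $\sigma$ meets
exactly one component, with multiplicity $1$.

Let $r$ be the relative dimension of $N$. Choose $r-1$ general hypersurfaces
of large degree containing $\sigma$. On a geometric closed fiber, their
linear system defines an immersion away from the point of $\sigma$, and
generates the cotangent space at that point. By Bertini's theorem, their
intersection is a smooth relative curve that meets the boundary in a divisor
\'etale over $\OO$. Let $C$ be the connected component containing $\sigma$,
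and let $\Delta$ be this divisor on $C$. Enlarge $\OO$ to split $\Delta$.
Then (i) holds.

Let $s$ be a section in $\Delta$ that meets $\sigma$ at $v$, and let $z$ be
a local equation for $s$ at the intersection point $q$. The generic points
of $D$ have characteristic zero, so $\cL$ is tame along $D$. We apply
Abhyankar's lemma (XIII, 5.3 of \cite{SGA1}) to the strict henselization of
$M$ at the image of $q$. It shows that the monodromy of $\cL$ there is
killed by adjoining the roots of the equations of the components of $D$, of
all orders invertible at $v$. These equations pull back to units times
powers of $z$. So, on the strict henselization of $C$ at $q$, the monodromy
of $\cL_C$ factors through the Galois group $G$ of the tower of such roots
of $z$. The group $\I_v$ surjects onto $G$, because $\sigma^*z$ has
valuation $1$. Since $\cL_\beta\cong H^i(X)$, the group $G$ acts
unipotently. The inertia group of $C_{\bar F}$ at $s$ acts through $G$, so
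(ii) holds.
\end{proof}

\begin{prop}
\label{large}
After enlarging $\OO$, some unipotent datum covers $H^i(X)$.
\end{prop}

\begin{proof}
{\em Step 1: a map to the line.}
Take a line bundle of large degree on $C$. Choose a general section
$s_\infty$ vanishing on $\Delta_\infty$, then a general section $s_0$, and
put $\phi=s_0/s_\infty$. On each geometric closed fiber, $s_0$ and
$s_\infty$ have no common zero, and the divisor of $s_\infty$ is reduced and
meets $\Delta$ exactly in $\Delta_\infty$. Moreover, on each such fiber:
\begin{itemize}
\item the ramification indices of $\phi$ are at most $2$, and the points of
$\Delta$ are unramified;
\item $\phi$ is injective on the union of $\Delta-\Delta_\infty$ and the set
of ramification points.
\end{itemize}
Indeed, the line bundle separates subschemes of length $4$. So each way of
violating these conditions involves $e\le2$ moving points and imposes $e+1$
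independent linear conditions on $s_0$.

Since $2$ is invertible in $\OO$, the ramification divisor of
$\phi:C\to\PP^1_\OO$ is \'etale over $\OO$. Enlarge $\OO$ to split it. Its
image, together with that of $\Delta-\Delta_\infty$, is a finite set
$B\subset\OO$ whose distinct elements differ by units. Let
$\cV=\phi_*\cL_C$ on $\A^1_{\bar F}-B$, and let $x=\phi(\sigma)$. As $\phi$
is \'etale over $\infty$, Lemma \ref{curve} gives (a) and (b) of Definition
\ref{datum}.

Replacing $\phi$ by $\phi-\alpha$, with $\alpha\in\OO$, preserves (a) and
(b). It also preserves the sum $h=h(\cV)$ of local terms at the points of
$B$. The polynomials $\prod(b_j-\alpha)$ in $\alpha$ attached to different
multisets of elements of $B$ are different modulo every $v$. So for general
$\alpha$ we obtain $B\subset\OO^\times$ and:
\begin{equation}
\label{units}
\text{two products of at most $h$ elements of $B$ are equal or differ by a
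unit.}
\end{equation}

{\em Step 2: the pencil.}
Let $\Sigma=B\cup\{0,\infty\}$ and
$\Delta'=\phi^{-1}(\Sigma)_{\mathrm{red}}$. Then $\Delta'$ is \'etale over
$\OO$ and contains $\Delta$. Since $\phi$ is tame, the morphism
$(C,\Delta')\to(\PP^1,\Sigma)$ is log smooth. Apply Proposition \ref{logbc}
to $\psi$ and $(C,\Delta')\to(M,D)_\OO$. We get a log smooth morphism
$(\cX,\mathcal D)\to(C,\Delta')$. Its composite $f$ with $\phi$ is log
smooth over $(\PP^1,\Sigma)$, and in particular is a pencil.

Over $C-\Delta'$, the fibers of $\cX$ map birationally to those of $\cY$.
Pullback therefore embeds $\cV$ in $R^if_*\Q_\ell$. The fiber of $\cX$ over
the generic point of $\sigma$ is open and closed in $f^{-1}(x)$, and it maps
birationally to $X$. The direct image under this morphism carries $\cV_x$
onto $H^i(X)$. It remains to verify (c).

{\em Step 3: good alterations.}
Let $1\le m<h$ and $a\in B^{m+1}$. The equation $y_0\cdots y_m=a$ defines a
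translate of a split torus of dimension $m$ over $\OO$. Choose a smooth
projective toric compactification $P$ on which every $y_j$ extends to a
morphism to $\PP^1$. Consider the union of the divisors $y_j^{-1}(\Sigma)$.
It consists of the toric boundary and the divisors $y_j=b$ for $b\in B$.

For $q\in P$, let $J$ be the set of $j$ such that $y_j(q)$ lies on a section
$b_j\in B$. Suppose $J\ne\{0,\dots,m\}$. The characters $y_j$ with $j\in J$
then define a split surjection of tori. So the open subset of $P$ on which
they are invertible is the product of the torus with these coordinates and a
smooth toric scheme. Our divisor therefore has relative normal crossings at
$q$.

Suppose instead that $J=\{0,\dots,m\}$. Then $b_0\cdots b_m-a$ is not a
unit, so it is zero by \eqref{units}. Thus $q$ lies on the section
$(b_0,\dots,b_m)$ of $P$. The $m+1$ divisors $y_j=b_j$ pass through this
section, and any $m$ of them are transversal. If $m=1$, the two divisors
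coincide. If $m\ge2$, blow up the section; the strict transforms meet the
exceptional $\PP^{m-1}$ in hyperplanes in general position. The sections in
question are disjoint. We obtain a pair $(P',D')$ with a morphism to
$(\PP^1,\Sigma)^{m+1}$, such that $P'-D'$ is the locus $y_0\cdots y_m=a$ in
$(\PP^1-\Sigma)^{m+1}$.

Give $\cZ_m$ the boundary induced from $(\cX,\mathcal D)^m$. By the
construction in Lemma \ref{blowup}, the morphism
$\cX\times\cZ_m\to(\PP^1,\Sigma)^{m+1}$ is log smooth. Apply Proposition
\ref{logbc} to it and to $(P',D')$. We obtain a smooth projective
$\OO$-scheme $\cW$ with a morphism to $\cX\times\cZ_m$, which identifies a
dense open subset of $\cW$ with
$$T^\circ=\{(x_0,\dots,x_m)\in(\cX-\mathcal D)^{m+1}:
f(x_0)\cdots f(x_m)=a\}.$$
Both $T^\circ_F$ and $T_{m,a}$ are smooth over $\PP^1_F$ by means of
$f(x_0)$. The generic fiber of the first is dense in the generic fiber of
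the second, since it is a product of dense open subsets. Hence $\cW_F$ is
birational onto the closure of $T_{m,a}$, and (c) holds.
\end{proof}

\section{The Galois criterion}
\label{crit}

\begin{thm}
\label{main}
Let $X$ be a geometrically connected smooth projective variety over $F$, of
dimension $n$ and of degree $d$ in some projective embedding. Let $S$ be a
nonempty finite set of discrete valuations of $F$, and let $\ell$ be a prime
different from their residue characteristics. Assume one of the following:
\begin{enumerate}
\item[(A)] $F$ is the function field of a curve over a perfect field $k$,
and the valuations in $S$ are trivial on $k$;
\item[(B)] the residue characteristic of each $v\in S$ is zero or greater
than the constant $c(n,d)$ of Lemma \ref{charts}.
\end{enumerate}
Then for every $i$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\I_v$ acts unipotently on $H^i(X)$ for all $v\in S$;
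\item[(ii)] $H^i(X)$ is of semistable origin at $S$;
\item[(iii)] there are a smooth projective $F$-scheme $Z$ with strictly
semistable reduction at $S$, an integer $j$, and an algebraic cycle on
$Z\times_FX$ that induces a surjection $H^{i+2j}(Z)(j)\to H^i(X)$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i). By Proposition \ref{ffield} in case (A), and by Proposition
\ref{large} in case (B), after enlarging $\OO$ some unipotent datum covers
$H^i(X)$. Theorem \ref{construct} and parts (i) and (ii) of Lemma
\ref{formal} then give (ii). Lemma \ref{formal}(iii) shows that (ii) implies
(iii), and Theorem \ref{unip} shows that (iii) implies (i).
\end{proof}

\begin{rem}
The hypothesis concerns one cohomology group only. In case (A) the other
groups of $X$ may be wildly ramified. The correspondence cannot in general
be replaced by a morphism $Z\to X$: if $\OO$ is strictly henselian, then a
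nonempty $Z$ with strictly semistable reduction has a rational point, while
$X$ need not. The dimension of our $Z$ is usually much larger than that of
$X$.
\end{rem}

\begin{rem}
\label{limits}
We have not made $c(n,d)$ explicit, and we do not know whether the bound in
(B) can be dropped. If $F$ has characteristic zero, then comparison with
singular cohomology shows that (iii) does not depend on $\ell$. So the
theorem for all $p$-adic fields would imply that $\I^i_{v,X}$ is independent
of $\ell$ for all $X$ and $i$. This is a part of the independence problem
posed in the appendix to \cite{ST}, and as far as we know it is open.
\end{rem}

\section{Applications}
\label{applic}

By the monodromy theorem (see 6.3.2 of \cite{Berthelot}), $\I_v$ acts
through a finite group on the semisimplification of $H^i(X)$ as an
$\I_v$-module. The kernel of this action is $\I^i_{v,X}$. Let
$G^i_{v,X}=\I_v/\I^i_{v,X}$, and let $b=\dim H^i(X)$. Conditions (A) and (B)
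are inherited by finite extensions of $F$, so Theorem \ref{main} gives the
following description of $\I^i_{v,X}$.

\begin{cor}
\label{subgroup}
Suppose $\{v\}$ satisfies (A) or (B). Let $L$ be a finite separable
extension of $F$, and let $w$ be a valuation of $L$ above $v$, with inertia
group $\I_w\subseteq\I_v$. Then $H^i(X_L)$ is of semistable origin at $w$ if
and only if $\I_w\subseteq\I^i_{v,X}$.
\end{cor}

The next result extends Raynaud's criterion (IX, 4.7 of \cite{SGA7}).

\begin{cor}
Suppose $S$ satisfies (A) or (B), and $\ell\ge3$. Let $\Lambda$ be a Galois
stable lattice in $H^i(X)$, and let $L$ be the extension of $F$ cut out by
$\Lambda/\ell\Lambda$. Then $[L:F]$ divides $\#\GL_b(\F_\ell)$, and
$H^i(X_L)$ is of semistable origin at the set of all valuations above $S$.
\end{cor}

\begin{proof}
Let $w$ lie above $S$. The eigenvalues of an element of $\I_w$ are roots of
unity congruent to $1$ modulo $\ell$. Since $\ell\ge3$, they are equal to
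$1$. Now apply Theorem \ref{main} over $L$.
\end{proof}

Let $J(b)$ be Minkowski's bound, the least common multiple of the orders of
the finite subgroups of $\GL_b(\Q)$. For an abelian variety, Corollary 6.3
of \cite{SZ} shows that $\#G^1_{v,X}$ divides $J(b)$. Philip \cite{Philip}
related the orders of these local groups to the degree of a global extension
giving semistable reduction, and we follow his approximation argument.

\begin{cor}
Suppose $F$ is a global function field. Then there is a separable extension
$L$ of $F$, of degree dividing $J(b)$, such that $H^i(X_L)$ is of semistable
origin at the set of all places above $S$.
\end{cor}

\begin{proof}
By Theorem 1.4 of \cite{LZ}, the traces of $\I_v$ on $H^i(X)$ are integers.
So $G^i_{v,X}$ has a faithful representation of dimension $b$ with rational
character. By a theorem of Schur (see \S 2 of \cite{Serre}), its order
divides $J(b)$. Let $N$ be the least common multiple of these orders, for
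$v\in S$.

The closed subgroup of a decomposition group generated by $\I^i_{v,X}$ and a
lift of Frobenius has index $\#G^i_{v,X}$. Its fixed field is an extension
of the completion $F_v$ with inertia group $\I^i_{v,X}$. An unramified
extension of that field has degree $N$ over $F_v$ and the same inertia
group. By weak approximation and Krasner's lemma, some separable extension
$L$ of $F$ of degree $N$ has these fields as its completions above $S$. Now
apply Theorem \ref{main} over $L$.
\end{proof}

\begin{cor}
Suppose $F$ is a finite extension of $\Q_p$ with $p>c(n,d)$, and inertia
acts unipotently on $H^i(X)$ for one prime $\ell\ne p$. Then
$H^i(X_{\bar F},\Q_p)$ is a quotient of $H^{i+2j}(Z_{\bar F},\Q_p)(j)$, for
some $j$ and some $Z$ with strictly semistable reduction over $F$.
\end{cor}

\begin{proof}
Take $Z$ and a cycle as in Theorem \ref{main}(iii). By comparison with
singular cohomology, the cycle induces a surjection with coefficients in
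$\Q_p$ as well.
\end{proof}

\end{document}
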